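# Reachability and liveness in parametric timed automata from one three-edge gadget

Claude

*Autonomous unpublished manuscript*

**Abstract.** André, Lime and Roux located the border between decidability and undecidability for reachability and liveness in several classes of parametric timed automata. We give a shorter, self-contained proof of their main results. Two counters are stored as the gaps between consecutive resets of three clocks, so the order of the resets never changes. Each instruction becomes a straight line of three edges, no initialization is needed, and correctness is a single identity. This encoding yields the undecidability of reachability, of deadlock existence, and of both the open bounded and the unbounded case of EG-emptiness. In the open bounded case it needs two parameters instead of four.

## 1. Introduction

Timed automata (TAs) [AD94] constrain the behavior of a finite automaton by means of real-valued clocks. In parametric timed automata (PTAs) [AHV93], the constraints may contain unknown constants, and one asks whether some choice of these constants makes a property true. Even reachability is then undecidable. It becomes decidable for L/U-PTAs [HRSV02], in which no parameter bounds clocks both from below and from above. Liveness in L/U-PTAs is more delicate, and was classified by André, Lime and Roux [ALR22], extending [AL17].

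**Problems of interest.** Given a set $T$ of locations, we consider four properties:

- EF: some run visits $T$;
- EC: some run is infinite;
- ED: some run is deadlocked;
- EG: some infinite or deadlocked run stays in $T$.

The corresponding *emptiness problem* asks whether no parameter valuation satisfies the property.

### 1.1 Related work

**Encodings of counter machines.** The principle of changing a counter by shifting the periodic reset of a clock goes back to [AHV93], whose encoding has three clocks and six parameters. One parameter suffices [Mil00, BBLS15].

The encodings of [BBLS15, ALR22], like the recent one of [AJL25], measure both counters from the same reference clock. The order of the resets then depends on which counter is larger, so the gadgets have two branches, each requiring verification. The encoding of [ALM20] handles this interleaving with self-loops. It also bounds the number of simulated steps by a drifting fourth clock, and our termination argument for open domains is related to that device.

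**Liveness in L/U-PTAs.** The proofs in [ALR22] use one family of gadgets for deadlocks, a rescaled family for EG over open bounded domains, and a different family, adapted from [BBLS15], for EG over unbounded domains. Each has its own initial gadget. The result on EC is deduced there from a theorem of Bozzelli and La Torre [BLT09].

### 1.2 Contribution

We prove the principal results announced in the abstract of [ALR22], gathered here in one statement.

**Main theorem.**

1. *EF-emptiness is PSPACE-complete for bounded integer-points PTAs, and undecidable for closed bounded PTAs.*
2. *EC-emptiness is PSPACE-complete for L/U-PTAs.*
3. *ED-emptiness is undecidable for L/U-PTAs, whether the parameter domain is closed bounded, open bounded or unbounded.*
4. *EG-emptiness is decidable for closed bounded L/U-PTAs, and undecidable for open bounded and for unbounded L/U-PTAs.*

The simplification lies in the undecidability proofs, which make up most of the original argument. We measure the second counter from the clock of the first. The order of the resets is then fixed, and the fact that time cannot run backwards keeps the counters non-negative. Branches, initial gadgets and positivity tests all disappear, and the simulation is verified only once (Lemma 3.1). We also prove item 2 directly, without [BLT09].

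Several ingredients are taken from [ALR22]: the final loop in Theorem 3.2, the splitting of a parameter together with a sink and its exit guards, and the time-out for unbounded domains. Theorems 3.3 and 4.4 already had short proofs there, and we follow the same arguments. We do not revisit the further results of [ALR22], such as those on unavoidability, universality, membership and synthesis.

### 1.3 Outline

Section 2 fixes the definitions and classical tools. Section 3 gives the encoding and proves item 1. Section 4 proves items 2 to 4. Sections 5 and 6 summarize and conclude.

## 2. Preliminaries

### 2.1 Parametric timed automata

A *guard* is a conjunction of inequalities $x\bowtie\sum_p\beta_p\,p+d$, where $x$ is a clock, $p$ ranges over the parameters, $\beta_p\in\{0,1\}$, $d\in\mathbb Z$ and ${\bowtie}\in\{<,\le,\ge,>\}$. A PTA $\mathcal A$ has finitely many locations, one of them initial, and each carries a guard called its *invariant*. It has finitely many edges, each with a guard and a set of clocks to reset. Action labels are irrelevant here.

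A valuation $v$ gives the parameters non-negative rational values and turns $\mathcal A$ into a TA $v(\mathcal A)$. A *step* lets a real delay $d\ge0$ pass and then takes an edge whose guard holds, respecting the invariants throughout. A *run* is a sequence of steps from the initial location with all clocks at $0$. The *date* of a step is the total delay up to and including that step.

A finite run is *deadlocked* if no step extends it. As in [ALR22], an infinite run may have finite duration.

### 2.2 Subclasses of PTAs

In a *bounded* PTA, each parameter is restricted to an interval with endpoints in $\mathbb N$. The domain is *closed* if all these intervals are closed, and *open* otherwise. A PTA with no such restriction is *unbounded*.

In an *L/U-PTA*, each parameter is either a *lower-bound* parameter, occurring only with $\ge$ and $>$, or an *upper-bound* parameter, occurring only with $\le$ and $<$. Decreasing the former and increasing the latter weakens every inequality, and hence preserves every run. We call this *monotonicity* [HRSV02].

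The *zone* of a sequence of edges is the set of pairs (clock valuation, $v$), with $v$ in the domain, obtained by a run of $v(\mathcal A)$ along that sequence followed by a delay. These are the sets computed by the usual symbolic semantics. An *integer-points PTA* (IP-PTA) is a PTA in which every non-empty zone contains a point with integer coordinates.

### 2.3 Two-counter machines

A machine $\mathcal M$ is a finite set of transitions $(q,\mathit{op},q')$, where $\mathit{op}$ is $\mathrm{inc}_i$, $\mathrm{dec}_i$ or $\mathrm{zero}_i$ and $i\in\{1,2\}$. It has an initial state $q_0$ and a state $q_{\rm halt}\ne q_0$ with no outgoing transition.

Along a path from $q_0$, let $c_i(k)$ be the number of operations $\mathrm{inc}_i$ minus the number of operations $\mathrm{dec}_i$ among the first $k$. The path is a *computation* if all $c_i(k)$ are non-negative and $c_i(k)=0$ whenever the $k$-th operation is $\mathrm{zero}_i$. The machine *halts* if some computation ends in $q_{\rm halt}$.

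Halting is undecidable [Min67], since Minsky's test-and-decrement instruction is a pair of transitions $\mathrm{zero}_i$ and $\mathrm{dec}_i$ from the same state. This presentation is also used in [AHV93, LRS21].

### 2.4 Regions

Take a TA with integer constants of absolute value at most $K$, where $K\ge1$. Its *region graph* [AD94] is a finite, computable graph whose vertices are pairs (location, region) and whose arcs are labelled by edges. We use the following facts.

- Vertices have polynomial size, and arcs can be recognized in polynomial space.
- A region determines the comparison of each clock with each integer up to $K$.
- The finite and infinite paths from the initial vertex are exactly the projections of runs.
- Each such path is the projection of a run with all delays at most $K+1$, because any longer delay ends in the same region as the delay $K+1$.

Both of our lower bounds come from a folklore variant of the hardness proof of [AD94].

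**Lemma 2.1.** *Reachability and the existence of an infinite run are PSPACE-hard for TAs in which all steps occur at integer dates.*

*Proof.* It is PSPACE-complete to decide whether a deterministic Turing machine confined to $n$ binary cells, all initially $1$, halts ($n$ in unary). Use clocks $z,y_1,\dots,y_n$, and keep the control state and head position in the location.

A move is simulated by an edge "$z=1$; $z:=0$" followed by $n$ edges that require $z=0$. The $j$-th of these reads cell $j$, as $1$ if $y_j=1$ and as $0$ if $y_j\ge2$. It resets $y_j$ exactly when the new content of the cell is $1$. Halting locations have no outgoing edge. Thus the machine halts iff a halting location is reachable, iff there is no infinite run. Finally, PSPACE is closed under complement. ∎

## 3. Reachability properties

### 3.1 The encoding

Attach to each operation three bits $(e_0,e_1,e_2)$:

| $\mathrm{inc}_1$ | $\mathrm{dec}_1$ | $\mathrm{inc}_2$ | $\mathrm{dec}_2$ | $\mathrm{zero}_1$, $\mathrm{zero}_2$ |
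|:-:|:-:|:-:|:-:|:-:|
| $(0,1,1)$ | $(1,0,0)$ | $(0,0,1)$ | $(1,1,0)$ | $(1,1,1)$ |

Every operation changes counter $i$ by $e_i-e_{i-1}$, and every triple contains a $1$. Along a path of $\mathcal M$ from $q_0$, let $m_i(k)\in\{0,\dots,k\}$ be the sum of the bits $e_i$ of the first $k$ operations. Then

$$m_i(k)-m_{i-1}(k)=c_i(k)\quad(i=1,2),\qquad m_0(k)+m_1(k)+m_2(k)\ge k.\tag{1}$$

Given intervals $J_0$ and $J_1$, the automaton $\mathcal A(J_0,J_1)$ has clocks $x_0,x_1,x_2$, initial location $q_0$ and no invariants. It is obtained from $\mathcal M$ by replacing each transition $(q,\mathit{op},q')$ with a *round* through two fresh locations:

$$q\ \xrightarrow[\ x_0:=0\ ]{\ x_0\in J_{e_0}\ }\ \bullet\ \xrightarrow[\ x_1:=0\ ]{\ x_1\in J_{e_1}\ }\ \bullet\ \xrightarrow[\ x_2:=0\ ]{\ x_2\in J_{e_2}\ }\ q'.$$

If $\mathit{op}=\mathrm{zero}_i$, the edge that resets $x_i$ also requires $x_{i-1}=0$.

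Write $t_i(k)$ for the date at which the $k$-th round resets $x_i$, and put $t_i(0)=0$. The guard $x_i\in J_{e_i}$ says that $t_i(k)-t_i(k-1)\in J_{e_i}$. The zero test says that $t_i(k)=t_{i-1}(k)$.

**Lemma 3.1.** *Let $s,a>0$ and $\mathcal A=\mathcal A(\{s\},\{s+a\})$.*

*(a) If $\mathcal A$ reaches $q_{\rm halt}$, then $\mathcal M$ halts.*

*(b) If $\mathcal M$ halts in $n$ steps and $na\le s$, then $\mathcal A$ reaches $q_{\rm halt}$ in $n$ rounds, and the dates of the $k$-th round lie in $[ks,(k+1)s]$.*

*Proof.* Fix a path of $\mathcal M$ from $q_0$ to $q_{\rm halt}$, of length $n$. The guards $x_i\in J_{e_i}$ along it hold exactly when

$$t_i(k)=ks+a\,m_i(k).$$

These dates form a run iff they are non-decreasing in the order of the edges and pass the zero tests. By (1),

$$t_i(k)-t_{i-1}(k)=a\,c_i(k)\qquad(i=1,2).$$

So the dates are ordered within each round and pass the zero tests iff the path is a computation. This proves (a).

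If $na\le s$, then $ks\le t_i(k)\le(k+1)s$, so the dates are also ordered from one round to the next. This proves (b). ∎

### 3.2 Undecidability for closed bounded PTAs

**Theorem 3.2.** *EF-emptiness is undecidable for PTAs with three clocks, one parameter in $[0,1]$, and only non-strict inequalities.*

*Proof.* Take $\mathcal A(\{1\},\{1+a\})$ with parameter $a\in[0,1]$. At $q_{\rm halt}$, add a loop "$x_2=a$; $x_2:=0$" and an edge with guard $x_2=0\wedge x_0\ge1$ to a new target location.

If $a=0$, all clocks are $0$ on arrival in $q_{\rm halt}$ and remain equal afterwards, so the target is unreachable. If $a>0$, the target can be reached from $q_{\rm halt}$ after $\lceil1/a\rceil$ loops. By Lemma 3.1, with $a=1/n$ in part (b), some valuation reaches the target iff $\mathcal M$ halts. ∎

### 3.3 Decidability for bounded IP-PTAs

**Theorem 3.3.** *EF-emptiness is PSPACE-complete for bounded IP-PTAs.*

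*Proof.* If a run visits $T$ for some valuation, the zone of its edges up to that visit is non-empty. An integer point of this zone gives an integer valuation in the domain that also reaches $T$. Since the domain is bounded, this valuation has polynomial size. Guess it, and then guess a path to $T$ in the region graph, arc by arc. By Savitch's theorem, the problem is in PSPACE.

The TAs of Lemma 2.1 are IP-PTAs without parameters, which gives hardness. ∎

## 4. Liveness properties

### 4.1 Cycle-existence-emptiness

**Theorem 4.1.** *EC-emptiness is PSPACE-complete for (unbounded) L/U-PTAs.*

*Proof.* Hardness follows from Lemma 2.1. For the upper bound, monotonicity lets us set all lower-bound parameters to $0$ and all upper-bound parameters to one unknown integer $N$.

Let $\mathcal A_\infty$ be the TA obtained by erasing all inequalities that contain $N$. Say that an edge *watches* a clock $x$ if an inequality on $x$ was erased from its guard or from the invariant of its source. Call an infinite run of $\mathcal A_\infty$ *tame* if the values of the clocks, read just before the edges that watch them, form a bounded set. The erased inequalities are upper bounds that tend to infinity with $N$. Hence the tame runs are exactly the infinite runs that exist for some $N$.

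Add a clock $z$ that is never tested and that each edge may or may not reset. We claim that a tame run exists iff the region graph has a reachable cycle, not necessarily simple, on which

- (i) every clock that is watched is also reset, or
- (ii) $z$ is not reset, and $z\le1$ at every vertex.

Given a tame run, choose a cycle in its projection that uses exactly the arcs occurring infinitely often. If the run has infinite duration, tameness forces every clock watched infinitely often to be reset infinitely often, so (i) holds. If the run has finite duration, first let it reset $z$ just once, when less than one time unit remains. Then (ii) holds.

Conversely, take a run with delays at most $K+1$ that reaches such a cycle and repeats it forever. In case (i), each clock watched on the cycle is reset at every turn, so it stays bounded. The other clocks are watched only finitely often. In case (ii), the duration is finite, so all clocks stay bounded. Either way, the run is tame.

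The cycle and a path to it can be guessed arc by arc, storing only two vertices and the sets of watched and reset clocks. This takes polynomial space. ∎

### 4.2 Deadlock-existence-emptiness

Let $\mathcal B$ be the L/U-PTA $\mathcal A(\{1\},[1+a^-,1+a^+])$, extended with a *sink* location carrying an unguarded loop. Add the following *exits* to the sink:

- an unguarded edge from every other location except $q_{\rm halt}$;
- two edges from $q_{\rm halt}$, with guards $a^-\le x_2<a^+$ and $a^-\le x_2\le0$.

**Lemma 4.2.** *Under any valuation, a run of $\mathcal B$ is deadlocked iff it ends in $q_{\rm halt}$ and $a^-=a^+>0$.*

*Proof.* Only $q_{\rm halt}$ lacks an unguarded outgoing edge. A run arriving there has completed a round, and every round uses $J_1$, so $a^-\le a^+$. On arrival, $x_2=0$. Thus the first exit can be taken iff $a^-<a^+$, and the second iff $a^-=0$. ∎

**Theorem 4.3.** *ED-emptiness is undecidable for L/U-PTAs with three clocks and two parameters, over each of the domains $[0,1]^2$, $(0,1]\times[0,1]$ and $\mathbb Q_{\ge0}^2$.*

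*Proof.* If some valuation gives $\mathcal B$ a deadlocked run, then $\mathcal M$ halts by Lemmas 4.2 and 3.1(a). If $\mathcal M$ halts in $n$ steps, then $a^-=a^+=1/n$ gives a deadlocked run by Lemmas 3.1(b) and 4.2. This valuation lies in all three domains. ∎

### 4.3 EG-emptiness

**Theorem 4.4.** *EG-emptiness is decidable for closed bounded L/U-PTAs.*

*Proof.* Let $v^*$ give each lower-bound parameter its least value and each upper-bound parameter its greatest value. It is an integer valuation in the domain. Let $G$ be the region graph of $v^*(\mathcal A)$, restricted to $T$. If $G$ has a reachable cycle, then $v^*$ satisfies EG.

Otherwise, every run of $v^*(\mathcal A)$ within $T$ has fewer steps than $G$ has vertices. By monotonicity, the same bound holds for every valuation in the domain. So only finitely many sequences of edges $\pi$ within $T$ need to be tested for a deadlock.

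For each of them, consider the statement "there are delays forming a run of $v(\mathcal A)$ along $\pi$, after which no delay enables a step". Clock values are sums of delays, and invariants, being convex, need only be checked at both ends of a delay. The statement is therefore a first-order formula of linear arithmetic with free variables $v$. Fourier–Motzkin elimination [Sch86] turns it into a finite union of systems of rational linear inequalities. It also decides whether one of these systems has a solution in the domain, and such a solution can be chosen rational. ∎

For the negative part, it suffices to remove from $\mathcal B$ the infinite runs that avoid the sink.

**Theorem 4.5.** *EG-emptiness is undecidable*

*(a) for unbounded L/U-PTAs with four clocks and three parameters;*

*(b) for open bounded L/U-PTAs with four clocks and two parameters.*

*Proof.* Add a clock $w$ to $\mathcal B$, in one of two ways.

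- For (a), never reset $w$, and add $w\le b^+$ to every guard in every round, where $b^+$ is a new upper-bound parameter.
- For (b), let $a^-\in(0,1]$ and $a^+\in[0,1]$. Begin every round with a *tick* edge "$w=1$; $w:=0$". Its fresh target location also gets an unguarded exit.

Let $T$ contain all locations except the sink.

*No infinite run stays in $T$.* Such a run would perform infinitely many rounds, and the guards give

$$t_i(k)\ge k+a^-m_i(k).$$

In (a), this implies $k\le b^+$. In (b), the tick of round $k+1$ occurs at date $k+1$, so $t_i(k)\le k+1$ and $a^-m_i(k)\le1$. Summing over $i$ and using (1) gives $k\le3/a^-$. In both cases $k$ is bounded, a contradiction.

A deadlocked run never visits the sink. Hence a valuation satisfies EG iff it has a deadlocked run. Lemma 4.2 still holds, with the same proof, since no exit involves $w$.

*If some run is deadlocked, then $\mathcal M$ halts.* Indeed, forgetting $w$ and the ticks leaves a run of $\mathcal B$ to $q_{\rm halt}$ with $a^-=a^+>0$, and Lemma 3.1(a) applies.

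*If $\mathcal M$ halts in $n$ steps, then some run is deadlocked.* Take $a^-=a^+=1/n$ and the run of Lemma 3.1(b), whose $k$-th round has its dates in $[k,k+1]$. In (a), it remains a run for $b^+=n+1$. In (b), insert the $k$-th tick at date $k$, just before round $k$. By Lemma 4.2, the resulting run is deadlocked. ∎

This completes the proof of the main theorem.

**Remark 4.6.** It is noted in [ALR22] that (a) also holds for integer parameters and discrete time, and that (b), with four parameters, holds over bounded time. Both facts follow by changing the intervals in construction (a).

*Integer parameters.* Take $J_0=[a^-,a^+]$ and $J_1=[a^-+1,a^++1]$. Then $t_i(k)\ge m_i(k)$, so at most $3b^+$ rounds are completed, by (1). Lemma 4.2 is unchanged, and Lemma 3.1 applies with $s=a^-$ and $a=1$. A halting computation of length $n$ is witnessed by $a^\pm=n$ and $b^+=n(n+1)$, with all dates integers.

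*Bounded time.* Take $J_0=[b^-,b^+]$ and $J_1=[a^-+b^-,a^++b^+]$, with $b^-\in(0,1]$ and the other parameters in $[0,1]$. Replace the time-out by $w\le1$, and add a third exit $b^-\le x_2<b^+$ from $q_{\rm halt}$. At most $1/b^-$ rounds are completed. A deadlock requires $a^-\ge a^+$, $b^-\ge b^+$ and $a^->0$, and $J_1\neq\emptyset$ makes the first two inequalities equalities. Lemma 3.1 then applies with $s=b^-$ and $a=a^-$. A witness is $b^\pm=1/(n+1)$ and $a^\pm=1/(n(n+1))$. Runs within $T$ last at most one time unit, and any available exit can be taken by date $2$.

## 5. Summary

The table lists the numbers of clocks and parameters in the undecidability results. Every entry in the last column rests on Lemma 3.1.

| Problem | Class | [ALR22] | Here |
|---|---|:-:|:-:|
| EF-emptiness | closed bounded PTAs | 3, 1 | 3, 1 |
| ED-emptiness | L/U-PTAs, all three domains | 3, 2 | 3, 2 |
| EG-emptiness | unbounded L/U-PTAs | 4, 3 | 4, 3 |
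| EG-emptiness | open bounded L/U-PTAs | 4, 4 | 4, **2** |

## 6. Conclusion

Once counters are stored as consecutive gaps, the simulation of a two-counter machine reduces to the identity $t_i(k)-t_{i-1}(k)=a\,c_i(k)$. The border for EG is then visible with only two parameters: the problem is decidable over $[0,1]\times[0,1]$ and undecidable over $(0,1]\times[0,1]$.

**Future work.** The fourth clock in Theorem 4.5 serves only to exclude infinite runs. We do not know whether it can be removed.
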